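\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{etoolbox}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\AtEndEnvironment{theorem}{\setcounter{claim}{0}}
\AtEndEnvironment{lemma}{\setcounter{claim}{0}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\restrict}{\!\upharpoonright\!}

\title{The core model of the stable core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Friedman's stable core $L[S]$ is the inner model constructed from the elementarity relations among the structures $H_\alpha$. Friedman, Gitman, and M\"uller left open whether it can have a measurable limit of measurable cardinals. We show that it can, and that it can have a proper class of cardinals $\kappa$ of Mitchell order greater than $\kappa^+$: every extender model without weak repeat points is its own stable core. More generally, if no mouse has a weak repeat point, then the stable core is rigid and its core model is universal. If in addition the singular cardinals of large cofinality are singular in $K$, then the core model of the stable core is $K$.
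\end{abstract}

\section{Introduction}

The stable core $L[S]$, introduced by Sy Friedman in \cite{stable}, is built from a predicate $S$ which records relations of the form $H_\alpha\prec_{\Sigma_m}H_\beta$. Friedman proved that $V$ is a class-generic extension of $(L[S],\in,S)$, even though $S$ does not record which statements these structures satisfy. This raises the question of how much large cardinal structure the stable core retains.

Friedman, Gitman, and M\"uller took up this question in \cite{fgm}. They showed that $L[\mu]$ is its own stable core, as is the model $L[\vec U]$ for a discrete proper class of measures. They also showed that, given large cardinals in $V$, the stable core has \textit{inner models} with measurable limits of measurables, and with each finite iterate of this property. They left open whether the stable core itself can have a measurable limit of measurables. In the other direction, Friedman \cite{capture} showed that if a certain mouse with many strong cardinals, Mighty Mouse, exists, then the stable core is definable over one of its iterates. If there is also a satisfaction predicate for $V$, he showed that the stable core is not rigid.

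Here we answer the question from \cite{fgm} by computing the core model of $L[S]$. Our results hold up to Mitchell's weak repeat points \cite{repeat}, and through any fixed finite iterate of that notion. In this region we show that $K^{L[S]}$ is an iterate of $K$ and that $(L[S],\in,S)$ is rigid. If all singular cardinals of large cofinality are singular in $K$, we show that $K^{L[S]}=K$. It follows that every extender model in this region satisfies $V=L[S]$. We do not locate the exact point between repeat points and Mighty Mouse at which these statements fail.

Our strategy comes from Siskind's uniqueness theorems for the core model \cite{siskind}. To identify a definable model $W$ with $K$, he does not match up their levels. He obtains elementary embeddings from abstract properties of the models, and then uses the definability and uniqueness of these embeddings to see that they are trivial. His theorems apply to models which are known to compute the successors of certain cardinals correctly. That is not known in advance for $L[S]$, and we start instead from Friedman's observation that every definable club contains a club definable over the stable core. The main new step is that this property already makes $K^{L[S]}$ universal. If some mouse iterated past $K^{L[S]}$, then the stable core would contain a club of its critical points, and from these it could rebuild a measure that its core model lacks.

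In \S2 we collect the background. In \S3 we prove universality and rigidity. In \S4 we identify $K^{L[S]}$ with $K$ and answer the question from \cite{fgm}.

\section{Preliminaries}

We work in ZFC. Classes are definable from set parameters, unless we mention G\"odel--Bernays set theory with choice, GBC. Throughout, $n\geq 1$ is a fixed integer of the metatheory, so our results are schemata.

Given finitely many definitions, we call an ordinal $\alpha$ \textit{correct} if $V_\alpha$ contains their parameters and $V_\alpha\prec_{\Sigma_m}V$, for a fixed $m$ much larger than their complexity. The word always refers to the definitions made up to that point of the argument. The correct ordinals form a club class of cardinals. We use them as follows. Suppose that $\alpha$ is correct, that one of our definitions yields a class of ordinals $Z$ from a further parameter in $V_\alpha$, and that $\alpha\in Z$. Then $Z$ is unbounded in $\alpha$, hence unbounded in $\Ord$, and $Z\cap\alpha$ has order type $\alpha$.

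\begin{definition}[\cite{fgm}]
The predicate $S$ consists of the triples $(m,\alpha,\beta)$ such that $m\geq1$, $\alpha$ and $\beta$ are strong limit cardinals, $H_\alpha$ and $H_\beta$ satisfy $\Sigma_m$-Collection, and $H_\alpha\prec_{\Sigma_m}H_\beta$. The \textit{stable core} is $(L[S],\in,S)$.
\end{definition}

\begin{definition}
Let $N$ be an inner model and let $I\subseteq N$ be a class such that $(N,\in,I)$ satisfies ZFC in the expanded language. We say that $(N,I)$ \textit{captures clubs} if every club class of ordinals has a club subclass which is definable over $(N,\in,I)$.
\end{definition}

\begin{proposition}[{\cite[Proposition 2.3]{fgm}}]\label{clubs}
For each $m\geq 1$, the class $C^{(m)}$ of strong limit cardinals $\alpha$ with $H_\alpha\prec_{\Sigma_m}V$ is definable without parameters over the stable core.
\end{proposition}

Every club class contains a tail of some $C^{(m)}$, so the stable core captures clubs. We will use nothing else about $S$. The slightly different predicate of \cite{stable} also captures clubs; see \cite{stable, enriched}.

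We use the premice of \cite{outline}. A \textit{mouse} is an iterable premouse and a \textit{weasel} is a proper class mouse. A weasel is \textit{universal} if its coiteration with any coiterable set-sized premouse ends after set many steps. A \textit{measure} of a premouse $P$ is an extender on its sequence, possibly partial and possibly the top extender, whose only generator is its critical point $\kappa$. We identify it with its normal ultrafilter. Its index is the $\kappa^{++}$ of its ultrapower, and so is determined by this ultrafilter. The \textit{predecessors} of a measure on $\kappa$ are the total measures on $\kappa$ of its ultrapower. By coherence, these are the earlier measures of $P$ on $\kappa$ which measure the same sets.

\begin{definition}
Every measure is a \textit{$0$-fold repeat point}. A measure $U$ is an \textit{$(l+1)$-fold repeat point} if every $A\in U$ belongs to a predecessor of $U$ which is an $l$-fold repeat point. We write $(\dagger_n)$ for the statement that no mouse has an $n$-fold repeat point.
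\end{definition}

The $1$-fold repeat points are the weak repeat points. An easy induction shows that every $(l+1)$-fold repeat point is an $l$-fold repeat point.

\begin{proposition}\label{repeat facts}
Let $P$ be a premouse.
\begin{enumerate}
\item A $1$-fold repeat point on $\kappa$ has at least $\kappa^+$ predecessors, as computed in its ultrapower.
\item If an extender on the sequence of $P$ is not a measure, then $P$ has an $n$-fold repeat point of smaller index.
\item If an iterate of $P$ has an $n$-fold repeat point, then so does $P$. The converse holds for non-dropping iterates.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), the measure of Mitchell order $\xi<\kappa^+$ contains $\{\beta\mid o(\beta)=f_\xi(\beta)\}$, where $f_\xi$ is a canonical function for $\xi$. None of its predecessors contains this set.

For (2), let $\kappa$ be the critical point and work in the ultrapower. By the initial segment condition, $o(\kappa)=\kappa^{++}$. An $l$-fold repeat point on $\kappa$ which is not $(l+1)$-fold is the first $l$-fold repeat point to contain some $A\subseteq\kappa$. So there are at most $\kappa^+$ of these for each $l<n$.

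For (3), the existence of an $n$-fold repeat point other than the top extender is a $\Sigma_1$ statement. Consider a top measure $U$ on $\kappa$, with index $\nu$. In the ultrapower, $2^\kappa<\kappa^{++}=\nu$. So $U$ is an $n$-fold repeat point iff for some, or equivalently all large, $\nu_0<\nu$, every $A\in U$ belongs to an $(n-1)$-fold predecessor indexed below $\nu_0$. The latter is $\Pi_1$ in $\nu_0$. Hence the property is preserved in both directions by iteration maps, which are either $\Sigma_2$-elementary or cofinal and $\Sigma_1$-elementary.
\end{proof}

Thus a premouse which does not go past its first $n$-fold repeat point has only measures on its sequence. Its iterations are linear, and its iterability is absolute between inner models. Also, $(\dagger_n)$ puts us below $o(\kappa)=\kappa^{++}$, where the following facts about the core model $K$ are classical. The first three are due to Mitchell and Jensen; see \cite{covering} and \cite[Chapter 8]{zeman}. The last is due to Mitchell, and was extended by Cox \cite{cox}.

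\begin{theorem}\label{K facts}
Assume $(\dagger_n)$.
\begin{enumerate}
\item $K$ is a universal weasel, and $\gamma^{+K}=\gamma^+$ for every singular cardinal $\gamma$.
\item If $W$ is a universal weasel, then coiteration exhibits $W$ as a non-dropping iterate of $K$, by an iteration of length at most $\Ord$. The iteration map is the only elementary embedding from $K$ into $W$, even in GBC. In particular, $K$ is rigid.
\item Every countably complete normal $K$-ultrafilter on a cardinal above $\omega_2$ is a measure of $K$.
\item If $\gamma$ is a singular cardinal of uncountable cofinality which is regular in $K$, then $o^K(\gamma)\geq\cof(\gamma)$.
\end{enumerate}
\end{theorem}

A universal weasel wins its coiteration with any set mouse. So by Proposition \ref{repeat facts}(3), if some universal weasel has no $n$-fold repeat points, then $(\dagger_n)$ holds.

We will need to pull sets back along iterations which the stable core may not see. The limit step of the next lemma is one direction of Goldberg's criterion for membership in a direct limit \cite[Lemma 4.3]{siskind}.

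\begin{lemma}\label{preimage}
Let $\sigma:W\to W'$ be the map of a non-dropping iteration of a weasel by measures. If $A\in W'$, then $\sigma^{-1}[A]\in W$.
\end{lemma}

\begin{proof}
We argue by induction on the length of the iteration $(W_i,\sigma_{i,j})$. The map $\sigma_{i,i+1}$ is definable over $W_i$, so it pulls sets back to elements of $W_i$. If $\lambda$ is a limit ordinal or $\Ord$ and $A=\sigma_{i,\lambda}(\bar A)$, then $\sigma_{i,\lambda}^{-1}[A]=\bar A\in W_i$. In both cases we finish by the induction hypothesis at $i$.
\end{proof}

\section{Below repeat points}

In this section we show that a model which captures clubs has a universal core model. We begin by describing a failure of universality. The lemma is a form of the usual termination argument for comparison. We give the proof because Fodor's lemma is not available for classes, and because we need to know that the club is definable.

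\begin{lemma}\label{long}
Let $W$ be a weasel without $n$-fold repeat points, and let $R$ be a set-sized premouse whose coiteration with $W$ has length $\Ord$. Let $(R_i,\pi_{i,j})$ and $(W_i,\sigma_{i,j})$ be the two sides. Then only measures are used, the $W$-side does not drop, and there is a club class $C$ such that for all $\beta<\alpha$ in $C$:
\begin{enumerate}
\item the $R$-side does not drop at or after stage $\beta$, it uses a measure $U_\beta$ on $\beta$ at stage $\beta$, and $\pi_{\beta,\alpha}(\beta)=\alpha$;
\item the $W$-side does not move at stage $\beta$, and $\pow(\beta)\cap W_\beta=\pow(\beta)\cap R_\beta$;
\item every element of $W_\beta$ has the form $\sigma_{0,\beta}(f)(a)$, where $f\in W$ has domain $[\rho]^{<\omega}$ for some $\rho<\beta$;
\item $\beta$ is regular in $W$, and $\sigma_{0,j}(\beta)=\beta$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
No $W_i$ has an $n$-fold repeat point, and the two sides agree below the index used at stage $i$. So only measures are used, by Proposition \ref{repeat facts}(2). If both sides move at stage $i$, their critical points agree. The critical points $\kappa_i$ strictly increase, so $\kappa_i\geq i$. Each side drops only finitely often, and we consider only stages past the last drop.

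Let $e_{i,j}$ be the maps of either side, and put $T_{\eta,\xi}=\{\beta>\eta\mid e_{\eta,\beta}(\xi)=\beta\}$.

\begin{claim}
Suppose that $\alpha$ is correct, $\eta,\xi<\alpha$, and $\alpha\in T_{\eta,\xi}$. Then $T_{\eta,\xi}$ is a club class, and at each $\beta\in T_{\eta,\xi}$ the side in question moves, with critical point $\beta$.
\end{claim}

\begin{proof}
The class is unbounded by correctness. If $\beta<\gamma$ both belong to it, then $e_{\beta,\gamma}(\beta)=\gamma$. Since $\beta\leq\kappa_\beta<\kappa_{\beta+1}$, this side must move at stage $\beta$, with $\kappa_\beta=\beta$. If $\gamma$ is a limit point of the class, then every ordinal below $e_{\eta,\gamma}(\xi)$ has the form $e_{\beta,\gamma}(\zeta)=\zeta$, with $\zeta<\beta\in T_{\eta,\xi}\cap\gamma$. So $e_{\eta,\gamma}(\xi)=\gamma$.
\end{proof}

If $\alpha$ is correct, then $R_\eta\in V_\alpha$ for all $\eta<\alpha$, while $\alpha\leq\kappa_\alpha\in R_\alpha$. So Claim 1 applies to the $R$-side and gives a club $C'$ satisfying (1). Let $C$ be the class of correct elements of $C'$, and fix $\alpha\in C$.

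\begin{claim}
The $W$-side does not move at stage $\alpha$.
\end{claim}

\begin{proof}
Write $U'_i$ for the measure used on the $W$-side at stage $i$, if there is one. Suppose that $U'_\alpha$ exists. Pick $A\in U_\alpha\setminus U'_\alpha$, and write $A=\pi_{\eta,\alpha}(\bar A)$ with $\eta<\alpha$. By correctness, there are unboundedly many $\beta\in C'\cap\alpha$ such that $U'_\beta$ exists and $\pi_{\eta,\beta}(\bar A)\in U_\beta\setminus U'_\beta$. Choose one for which $A\in\ran(\sigma_{\beta,\alpha})$. We have $\pi_{\eta,\beta}(\bar A)=A\cap\beta$. Computing on the $R$-side, $A\cap\beta\in U_\beta$ gives $\beta\in A$. Computing on the $W$-side, $A\cap\beta\notin U'_\beta$ gives $\beta\notin A$.
\end{proof}

Neither side changes its $\pow(\alpha)$ from stage $\alpha$ on, and the two sides eventually agree past $\alpha^+$. This gives (2).

By the two claims, $\alpha\neq\sigma_{\eta,\alpha}(\xi)$ whenever $\eta,\xi<\alpha$. However, $\alpha\in W_\alpha$, so $\alpha$ has a preimage in $W_\eta$ for all large $\eta<\alpha$. It follows that the $W$-side does not drop, as otherwise $W_\eta\in V_\alpha$. It also follows that $\sigma_{0,\alpha}[\alpha]\subseteq\alpha$, since $\sigma_{0,\eta}[\alpha]\subseteq\alpha$ for $\eta<\alpha$ by correctness. The model $W_\alpha$ is generated by $\ran(\sigma_{0,\alpha})$ together with the $\kappa_i$ for $i<\alpha$, and these are below $\alpha$. This gives (3).

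By (2), $\alpha$ is regular in $W_\alpha$. If $c\in W$ were an increasing cofinal map from some $\mu<\alpha$ into $\alpha$, then $\sigma_{0,\alpha}(c)\restrict\sup\sigma_{0,\alpha}[\mu]$ would make $\alpha$ singular in $W_\alpha$. So $\alpha$ is regular in $W$. By (3), $\sigma_{0,\alpha}$ is then continuous at $\alpha$, and so fixes it. The later critical points on the $W$-side are above $\alpha$, which gives (4).
\end{proof}

\begin{corollary}\label{regular}
If a weasel $W$ without $n$-fold repeat points is not universal, then every correct ordinal is regular in $W$. The required degree of elementarity depends only on the formula defining $W$, and not on its parameters.
\end{corollary}

\begin{proof}
If $\alpha$ is correct, then $V_\alpha$ contains a counterexample $R$ to universality and parameters defining the club $C$. So $\alpha\in C$.
\end{proof}

We now come to the main step.

\begin{theorem}\label{universal}
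Suppose that $(N,I)$ captures clubs and $N\models(\dagger_n)$. Then $K^N$ is universal. Consequently, $(\dagger_n)$ holds in $V$ and $K^N$ is an iterate of $K$.
\end{theorem}

\begin{proof}
Let $W=K^N$. By absoluteness of iterability, $W$ is a weasel, and it has no $n$-fold repeat points. Suppose that it is not universal, and adopt the notation of Lemma \ref{long}. For $l=0,\ldots,n+1$, we will find a club class $C_l\subseteq C$ such that
\[
U_\alpha\text{ is an $l$-fold repeat point whenever }\alpha\in C_l\text{ and }\cof^N(\alpha)>\omega.
\]
This suffices. For $\alpha\in C_{n+1}$ of uncountable cofinality, some predecessor of $U_\alpha$ is an $n$-fold repeat point. That predecessor is a measure of $W_\alpha$, contrary to Proposition \ref{repeat facts}(3).

Let $C_0=C$. Given $C_l$, choose a club $D\subseteq C_l$ which is definable over $(N,\in,I)$, and let
\[
D^*=\{\beta\in D\mid\cof^N(\beta)>\omega\}.
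\]
Let $C_{l+1}$ be the class of correct elements of $D$. Fix $\alpha\in C_{l+1}\cap D^*$, and suppose that $U_\alpha$ is not an $(l+1)$-fold repeat point. We will show that $U_\alpha$ is a measure of $W_\alpha$.

For $\beta\in C\cap\alpha$, let $U_\beta^\alpha=\pi_{\beta,\alpha}(U_\beta)$, where as usual a top measure is sent to the top measure. This is a total measure on $\alpha$ of $R_\alpha$. If $Z\in\pow(\alpha)\cap R_\alpha$, then $Z=\pi_{\beta,\alpha}(Z\cap\beta)$ for all large $\beta\in C\cap\alpha$. For these $\beta$,
\begin{equation}\label{thread}
\beta\in Z\iff Z\cap\beta\in U_\beta\iff Z\in U_\beta^\alpha.
\end{equation}
Let $X=\{\beta\in D^*\cap\alpha\mid U_\beta^\alpha=U_\alpha\}$.

\begin{claim}
$X$ is unbounded in $\alpha$, and a set $Z\in\pow(\alpha)\cap R_\alpha$ belongs to $U_\alpha$ iff it contains a tail of $X$.
\end{claim}

\begin{proof}
For some $\eta<\alpha$, the measure $U_\alpha$ is the image of a measure $\bar U$ of $R_\eta$. The class of $\beta\in D^*$ above $\eta$ with $U_\beta=\pi_{\eta,\beta}(\bar U)$ is defined from parameters in $V_\alpha$ and contains $\alpha$. So it is unbounded in $\alpha$, and its elements below $\alpha$ belong to $X$. The second assertion follows from \eqref{thread}.
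\end{proof}

The definition of $X$ refers to the iteration of $R$. We next define a tail of $X$ without it.

\begin{claim}
A tail of $X$ belongs to $N$.
\end{claim}

\begin{proof}
Choose $A_0\in U_\alpha$ which belongs to no $l$-fold predecessor of $U_\alpha$. Working in $R_\alpha$, let
\[
A=\{\beta\in A_0\mid A_0\cap\beta\text{ belongs to no total $l$-fold repeat point on }\beta\}.
\]
Let $U'$ be a total measure on $\alpha$ of $R_\alpha$. By \L o\'s's theorem, $A\in U'$ iff $A_0\in U'$ and $A_0$ belongs to no $l$-fold predecessor of $U'$. Since $\alpha\in D^*$, the measure $U_\alpha$ is an $l$-fold repeat point. It is therefore the only total $l$-fold repeat point on $\alpha$ of $R_\alpha$ which contains $A$.

Now let $\beta\in D^*\cap\alpha$ be large enough that \eqref{thread} holds for $A$. If $\beta\in X$, then $\beta\in A$. Conversely, suppose that $\beta\in A$, so that $A\in U_\beta^\alpha$. Then $U_\alpha$ is not a predecessor of $U_\beta^\alpha$. If $U_\beta^\alpha$ were a predecessor of $U_\alpha$, it would be an $l$-fold repeat point by elementarity, since $U_\beta$ is one. This is impossible, as it contains $A$. So $\beta\in X$. We have shown that $X$ and $A\cap D^*$ agree on a tail of $\alpha$.

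Finally, $A\in W_\alpha$, so $B=\sigma_{0,\alpha}^{-1}[A]$ belongs to $W$ by Lemma \ref{preimage}. The elements of $C$ are fixed by $\sigma_{0,\alpha}$. Hence $A\cap D^*=B\cap D^*\in N$.
\end{proof}

Write $\sigma=\sigma_{0,\alpha}$, and let $U$ be the set of $Z\in\pow(\alpha)\cap W$ which contain a tail of $X$. By Claim 2, $U\in N$. Since $\sigma$ fixes $\alpha$ and each element of $X$, Claim 1 gives
\[
Z\in U\iff\sigma(Z)\in U_\alpha.
\]
So $U$ is a nonprincipal $W$-ultrafilter. If $f\in W$ is regressive on $\alpha$, then $\sigma(f)$ is constant on a tail of $X$. As $\sigma(f)(\beta)=\sigma(f(\beta))$ for $\beta\in X$, the same is true of $f$. Thus $U$ is normal, and it is $\alpha$-complete for sequences in $W$. It is countably complete in $N$, because $\cof^N(\alpha)>\omega$. By Theorem \ref{K facts}(3), applied in $N$, $U$ is a measure of $W$.

We check that $\sigma(U)=U_\alpha$. Let $Z\in\sigma(U)$. By Lemma \ref{long}(3), we can write $Z=\sigma(f)(a)$, where $f\in W$, $f:[\rho]^{<\omega}\to U$, and $\rho<\alpha$. Then $Z_0=\bigcap\ran(f)$ belongs to $U$, so $\sigma(Z_0)\in U_\alpha$. Since $\sigma(Z_0)\subseteq Z$, we get $Z\in U_\alpha$. The two ultrafilters measure the same sets, so they are equal.

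Thus $U_\alpha$ is a measure of $W_\alpha$, necessarily with the same index as in $R_\alpha$. But it was used as part of the least disagreement between these models. This contradiction completes the construction of $C_{l+1}$, so $W$ is universal. The last sentence of the theorem follows from Theorem \ref{K facts} and the remark after it.
\end{proof}

The next corollary needs no smallness assumption on $V$. It covers the mice for finitely iterated measurable limits considered in \cite{fgm}. It also covers, for example, the sharp for a model with $o(\kappa)=\kappa^+$.

\begin{corollary}
Every sound mouse which projects to $\omega$ and has no $n$-fold repeat points belongs to the stable core.
\end{corollary}

\begin{proof}
Let $R$ be such a mouse. If $L[S]\models(\dagger_n)$, let $P=K^{L[S]}$. Otherwise, let $P\in L[S]$ be a mouse whose top measure is its first $n$-fold repeat point. By Theorem \ref{universal} in the first case, and Proposition \ref{repeat facts}(3) in the second, $R$ iterates without dropping to an initial segment of an iterate of $P$. As usual, the real coding $R$ is then definable over a level of $P$. So $R\in L[S]$.
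\end{proof}

Universality gives us an embedding of $K$ which is both definable and unique. These two properties yield a counterpart to the non-rigidity theorem of \cite{capture}.

\begin{theorem}[GBC]\label{rigid}
Assume $(\dagger_n)$. Then there is no nontrivial elementary embedding from $(L[S],\in,S)$ into itself.
\end{theorem}

\begin{proof}
Suppose that $j$ is such an embedding, with critical point $\kappa$. Let $W=K^{L[S]}$. Since $(\dagger_n)$ passes to inner models, Theorem \ref{universal} gives a definable iteration map $k:K\to W$. The map $j\circ k$ is also an elementary embedding from $K$ into $W$. So $j\circ k=k$, by Theorem \ref{K facts}(2).

Choose $m$ so that all large elements of $C^{(m)}$ are closed under $k$. By Proposition \ref{clubs}, $j$ maps $C^{(m)}$ into itself. If $\alpha<\alpha'$ are large consecutive elements of $C^{(m)}$, then
\[
\alpha\leq j(\alpha)\leq j(k(\alpha))=k(\alpha)<\alpha'.
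\]
So $j$ fixes every element of $C^{(m)}$ from some $\alpha_0\in C^{(m)}$ on. But by elementarity, $j$ sends the $\kappa$th element of $C^{(m)}$ above $\alpha_0$ to the $j(\kappa)$th, a contradiction.
\end{proof}

\section{With covering}

In this section we show that the iteration from $K$ to $K^N$ is trivial, under a covering assumption on $K$. The plan is to find a class of fixed points which $N$ can define, and then to use rigidity inside $N$ to see that this class generates $K^N$. Hulls of fixed points go back to Kunen, and they are used to determine embeddings of $K$ in \cite[\S3]{siskind}. Our difficulty is that $N$ need not know where the iteration map is continuous. We therefore use the hull argument twice, first to bound the generators and then to eliminate them.

\begin{theorem}\label{identification}
Assume $(\dagger_n)$, and suppose that every singular cardinal of sufficiently large cofinality is singular in $K$. If $(N,I)$ captures clubs, then $K^N=K$. In particular, $K^{L[S]}=K$.
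\end{theorem}

\begin{proof}
Let $W=K^N$, and let $k:K\to W$ be the iteration map given by Theorem \ref{universal}. Fix a club $D$, definable over $(N,\in,I)$, which consists of uncountable cardinals closed under $k$. For each ordinal $\mu$, let
\[
\Gamma_\mu=\{\alpha\in D\mid\cof^W(\alpha)=\mu<\alpha\}.
\]

\begin{claim}
If $\alpha\in D$, then $\cof^K(\alpha)\leq\cof^W(\alpha)\leq k(\cof^K(\alpha))$.
\end{claim}

\begin{proof}
Let $c\in W$ be a cofinal subset of $\alpha$ of order type $\cof^W(\alpha)$. For $\xi,\zeta<\alpha$, put $\xi\mathrel{E}\zeta$ iff $c\cap\xi=c\cap\zeta$. By Lemma \ref{preimage}, $k^{-1}[E]\in K$. This is an equivalence relation on $\alpha$ whose classes are bounded intervals, arranged in order type at most $\cof^W(\alpha)$. Their minima witness the first inequality. For the second, if $d\in K$ is an increasing cofinal map from $\delta$ into $\alpha$, then $k(d)\restrict\sup k[\delta]$ is cofinal in $\alpha$.
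\end{proof}

\begin{claim}
There are $\mu$ of arbitrarily large cofinality such that $W$ is the $\Sigma_1$-hull of $\Gamma_\mu$ in $W$.
\end{claim}

\begin{proof}
Let $\bar W_\mu$ be the transitive collapse of this hull, and let $\tau_\mu:\bar W_\mu\to W$ be the inverse of the collapse. These are definable over $(N,\in,I)$, uniformly in $\mu$.

Let $\theta$ be a large regular cardinal, and let $\alpha>\theta$ be a correct ordinal of cofinality $\theta$. Then $\alpha\in D$, and $\alpha$ is singular in $K$ by hypothesis. Put $\mu=\cof^W(\alpha)$. Then $\cof(\mu)=\theta$, and $\mu<\alpha$ by Claim 1. So $\alpha\in\Gamma_\mu$. By correctness, $\Gamma_\mu$ is a proper class and $\Gamma_\mu\cap\alpha$ has order type $\alpha$.

Thus $\bar W_\mu$ is a weasel. The map $\tau_\mu$ is cofinal and $\Sigma_1$-elementary between models of ZFC, so it is elementary. Moreover, $\tau_\mu(\alpha)=\alpha$, so $\alpha$ is singular in $\bar W_\mu$. By Corollary \ref{regular}, $\bar W_\mu$ is universal.

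Now work in $(N,\in,I)$, where $W$ is the core model and $\bar W_\mu$ is still universal. By Theorem \ref{K facts}(2), there is an elementary $i:W\to\bar W_\mu$, and $\tau_\mu\circ i$ is the identity. So $\tau_\mu$ is onto.
\end{proof}

Fix $\mu_0$ as in Claim 2, and let
\[
H=\{k(f)(a)\mid f\in K,\ \mathrm{dom}(f)=[\mu_0+1]^{<\omega},\ a\in[k(\mu_0)+1]^{<\omega}\}.
\]
By \L o\'s's theorem, $H$ is a $\Sigma_1$-elementary substructure of $W$. Suppose that $\alpha\in\Gamma_{\mu_0}$. By Claim 1, there is an increasing cofinal $d:\delta\to\alpha$ in $K$ with $\delta\leq\mu_0$. Then $\alpha=\sup k(d)[\xi]$, where $\xi=\sup k[\delta]\leq k(\mu_0)$. So $\alpha\in H$. It follows that $H=W$, and therefore $k$ is continuous at every ordinal of cofinality greater than $\mu_0$.

Now fix $\mu_1$ as in Claim 2 with $\cof(\mu_1)>\mu_0$. Each $\alpha\in\Gamma_{\mu_1}$ is closed under $k$ and is a continuity point of $k$, so $k(\alpha)=\alpha$. Hence $\ran(k)$ contains the $\Sigma_1$-hull of $\Gamma_{\mu_1}$, which is $W$. So $k$ is the identity and $W=K$.
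\end{proof}

One consequence is a covering theorem for the stable core.

\begin{corollary}
Suppose that no weasel has measurable cardinals of arbitrarily large Mitchell order. Then $K^{L[S]}=K$, and $\gamma^{+L[S]}=\gamma^+$ for every singular cardinal $\gamma$.
\end{corollary}

\begin{proof}
By Proposition \ref{repeat facts}(1), iterating a weak repeat point through the ordinals would leave behind a weasel with unbounded Mitchell orders. So $(\dagger_1)$ holds. The Mitchell orders in $K$ are bounded, so Theorem \ref{K facts}(4) gives the remaining hypothesis of Theorem \ref{identification}. The statement about successors follows from Theorem \ref{K facts}(1).
\end{proof}

The covering assumption is also automatic in an extender model, which gives our main application.

\begin{theorem}\label{main}
Every weasel $L[E]$ without $n$-fold repeat points is its own stable core.
\end{theorem}

\begin{proof}
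Work in $L[E]$. There are singular correct ordinals, so $L[E]$ is universal by Corollary \ref{regular}. Hence $(\dagger_n)$ holds, and $V=L[E]$ is a normal iterate of $K$. If the iteration were nontrivial, its first measure would belong to $K$ but not to $V$. So $V=K$. Now Theorem \ref{identification} applies and gives $V=K\subseteq L[S]$.
\end{proof}

\begin{corollary}
\leavevmode
\begin{enumerate}
\item If there is a measurable limit of measurable cardinals, then some inner model satisfies ``$V=L[S]$ and there is a measurable limit of measurable cardinals''.
\item If some mouse has an $(n+1)$-fold repeat point, then some inner model satisfies $V=L[S]$ and has a proper class of cardinals $\kappa$ carrying total $n$-fold repeat points. Each such $\kappa$ has $o(\kappa)>\kappa^+$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (2), cut the mouse off at its first $(n+1)$-fold repeat point, and iterate that measure through the ordinals. The weasel left behind has no $(n+1)$-fold repeat points, and each critical point of the iteration carries a total $n$-fold repeat point in it. Apply Theorem \ref{main} with $n+1$ in place of $n$, together with Proposition \ref{repeat facts}(1).

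For (1), suppose first that $(\dagger_1)$ holds. By Theorem \ref{K facts}(3), every measurable cardinal is measurable in $K$. So $K$ is the desired model, by Theorem \ref{main}. If $(\dagger_1)$ fails, then the construction in (2) gives a weasel with no weak repeat points and with a cardinal $\kappa$ such that $o(\kappa)\geq\kappa^+$. Again Theorem \ref{main} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{cox} Sean Cox, Covering theorems for the core model, and an application to stationary set reflection, \textit{Annals of Pure and Applied Logic}, 161, 2009.

\bibitem{stable} Sy-David Friedman, The stable core, \textit{Bulletin of Symbolic Logic}, 18 (2), 2012.

\bibitem{enriched} Sy-David Friedman, The enriched stable core and the relative rigidity of HOD, \textit{Fundamenta Mathematicae}, 235, 2016.

\bibitem{capture} Sy-David Friedman, Capturing the universe, preprint, 2022. Available at \url{https://logic.univie.ac.at/~dsyfriedman/papers/capture.pdf}

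\bibitem{fgm} Sy-David Friedman, Victoria Gitman, and Sandra M\"uller, Structural properties of the stable core, \textit{The Journal of Symbolic Logic}, 88, 2023. Numbering as in arXiv:1910.02265.

\bibitem{repeat} William J. Mitchell, How weak is a closed unbounded ultrafilter?, \textit{Logic Colloquium '80}, North-Holland, 1982.

\bibitem{covering} William J. Mitchell, The covering lemma, \textit{Handbook of Set Theory}, Springer, 2010.

\bibitem{siskind} Benjamin Siskind, The uniqueness of the core model, arXiv preprint, January 2025.

\bibitem{outline} John R. Steel, An outline of inner model theory, \textit{Handbook of Set Theory}, Springer, 2010.

\bibitem{zeman} Martin Zeman, \textit{Inner Models and Large Cardinals}, de Gruyter, Berlin, 2002.

\end{thebibliography}
\end{document}
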